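# The segment is extremal for products of polynomials on plane continua

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove the conjecture of Pritsker and Ruscheweyh that, among all plane continua, the segment has the largest constant in the inequality between the product of the uniform norms of polynomials and the norm of their product. We also prove the exact form of this conjecture in all sufficiently large degrees, uniformly in the continuum. Finally, we disprove two conjectures that had been proposed in connection with the problem: Pommerenke's $4/\pi$ conjecture and the moment conjecture of Baernstein, Laugesen and Pritsker.

## 1. Introduction

A *continuum* is a compact connected set $E\subset\mathbb C$ with more than one point. Write $\|\cdot\|_E$ for the uniform norm, $\mu_E$ for the equilibrium measure, and $d_E(z)=\max_{w\in E}|z-w|$. Let $M_E$ be the least constant such that
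$$\|p_1\|_E\cdots\|p_r\|_E\le M_E^{\,n}\,\|p\|_E,\qquad p=p_1\cdots p_r,\quad n=\deg p,$$
for all $r$ and all nonzero complex polynomials $p_i$. Pritsker [Pr] proved that
$$\log M_E=\int\log d_E\,d\mu_E-\log\operatorname{cap}E. \tag{1}$$

For $E=[-1,1]$, Kneser [K] found the exact inequality for two factors. Borwein [B] showed that the exact constant in degree $n$, for any number of factors, is
$$K_n=2^{n-1}\prod_{j=1}^n(1+|\cos\theta_j|),\qquad \theta_j=\frac{(2j-1)\pi}{2n}.$$
It is attained by the Chebyshev polynomial $T_n$, and
$$K_n^{1/n}\to M:=M_{[-1,1]}=3.20991\ldots$$

Pritsker and Ruscheweyh [PR] proved that $M_E\ge2$, the value for a disk. They conjectured that $M_E\le M$ for every continuum. They also conjectured the exact form, namely that Borwein's constant $K_n$ works on every continuum. To my knowledge, the best previous upper bounds are these:

- $M_E\le4$ for all continua [Pr].
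- $M_E<2+4.02/\pi$ if $E$ contains the centroid of $\mu_E$, and $M_E<2+4/\pi$ if $E$ is convex [PR].
- $M_E\le M$ for centrally symmetric continua, by Baernstein, Laugesen and Pritsker [BLP].

Call $E$ *normalized* if the unbounded component of its complement is the image of $\{|\zeta|>1\}$ under a conformal map
$$\Psi(\zeta)=\zeta+\frac a\zeta+\sum_{j\ge2}\frac{a_j}{\zeta^j},\qquad a\ge0. \tag{2}$$
Every continuum is similar to a normalized one, and similarities preserve $M_E$. Put $\varepsilon(E)=1-a$. By the area theorem, $0\le\varepsilon(E)\le1$, and $\varepsilon(E)=0$ exactly for segments.

**Theorem 1.** *For every continuum $E$ we have $M_E\le M$, with equality only for segments. More precisely,*
$$\log M_E\le\log M-\varepsilon(E)/4000 .$$

**Theorem 2.** *There is an absolute constant $n_0$ such that, for every continuum $E$ and every $p=p_1\cdots p_r$ of degree $n\ge n_0$,*
$$\|p_1\|_E\cdots\|p_r\|_E\le K_n\|p\|_E .$$
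*If equality holds, the zeros of $p$ are the Chebyshev nodes of a segment joining two points of $E$ at maximal distance.*

The route to Theorem 1 proposed in [BLP, Conjecture 2] was the following statement. If $E$ is normalized and $0\in E$, then
$$\int\phi(\log|z|)\,d\mu_E\le\int\phi(\log|z|)\,d\mu_{[-2,2]}$$
whenever $\phi$ and $\phi'$ are convex. The case $\phi=\exp$ is Pommerenke's conjecture that $\int|z|\,d\mu_E\le4/\pi$. Pommerenke [Po] proved the bound $4.02/\pi$ in 1962. Both conjectures are listed as open in [CL].

**Theorem 3.** *There is a normalized continuum $E$ with $0\in E$ and $\int|z|\,d\mu_E>4/\pi$. Hence both conjectures are false.*

The number $n_0$ in Theorem 2 comes from a compactness argument. I do not settle the exact inequality for $n<n_0$, nor the exact lower bound $2^{n-1}$ that is also conjectured in [PR].

The bounds in [PR] enclose $E$ in a disk of radius 2. We enclose it in a thin ellipse instead, so that the imaginary part of $z$ contributes only quadratically to $d_E(z)$. This contribution is absorbed by a deficit estimate for the projection of $\mu_E$ to the real axis. That projection was studied, for convex moments, in [BLP].

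We use two classical facts about univalent functions [D]:

- *Area theorem:* if $\zeta+\sum_{j\ge0} b_j\zeta^{-j}$ is univalent in $|\zeta|>1$, then $\sum j|b_j|^2\le1$.
- *Löwner's theorem:* if $z+c_2z^2+c_3z^3+\cdots$ is univalent in $|z|<1$, then $|c_3|\le3$.

## 2. An estimate on the real line

Let $\lambda=\mu_{[-2,2]}$ be the arcsine measure. For $t=2\cos\theta$ and $x=2\cos\phi$ we have the standard formulas
$$\int\log|x-t|\,d\lambda(t)=0,\qquad \int\log|x-t|\cos j\theta\,d\lambda(t)=-\frac{\cos j\phi}{j}\quad(j\ge1). \tag{3}$$
Define
$$k(q)=\frac{\operatorname{artanh}\sqrt q}{\sqrt q}=\sum_{j\ge0}\frac{q^j}{2j+1}=\int_1^\infty\frac{dr}{r^2-q},\qquad h(t)=\frac2\pi\,k\Big(1-\frac{t^2}4\Big).$$
Note that $h\ge 2/\pi$.

**Lemma 4.** *We have $\int h\,d\lambda=1$, and for $|x|\le2$,*
$$\log(2+|x|)=\log M+\int\log|x-t|\,h(t)\,d\lambda(t).$$

*Proof.* For $s>0$ let $\rho=(\sqrt{1+s^2}-s)^2$. Then $|1+\rho e^{2i\theta}|^2=4\rho(s^2+\cos^2\theta)$, and
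$$P_s(\theta):=\frac{s\sqrt{1+s^2}}{s^2+\cos^2\theta}=1+2\sum_{j\ge1}(-\rho)^j\cos2j\theta .$$
Thus $\int P_s\,d\lambda=1$, and (3) gives
$$\int\log|x-t|\,P_s\,d\lambda=\log|1+\rho e^{2i\phi}|=\tfrac12\log(s^2+x^2/4)+\tfrac12\log4\rho .$$
Average over $s>0$ with the probability measure $2\,ds/(\pi(1+s^2))$. The substitution $r=\sqrt{1+s^2}$ shows that the average of $P_s$ is $h$. The right side averages to $\log(2+|x|)$ plus a constant. Integrating against $d\lambda(x)$ and using (1) and (3) shows that this constant is $-\log M$. ∎

**Lemma 5.** *Let $1\le A,B\le2$. Let $\nu$ be a probability measure on $[-A,B]$ whose potential $U(t)=\int\log|t-x|\,d\nu(x)$ is nonpositive on $[-A,B]$. Put $X=\int x^2d\nu$. Then*
$$\int\log(2+|x|)\,d\nu\le\log M-\frac{7(2-X)}{32\pi}+\frac2{5\pi}\log\frac4{A+B}.$$

*Proof.* Put $q=1-t^2/4=\sin^2\theta$ and $R(t)=k(q)-\frac45-\frac78q$.

The function $k$ is convex, with
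$$k(\tfrac9{16})=\tfrac23\log7=1.2972\ldots,\qquad k'(\tfrac9{16})=\tfrac89\big(\tfrac{16}7-\tfrac23\log7\big)=0.8786\ldots$$
Its tangent at $9/16$ gives $k(q)\ge0.803+0.878q$, so $R\ge0$. Also $k(0)=1$ and $k(\frac34)=1.520\ldots<1+\frac78\cdot\frac34$. By convexity, $R(t)\le\frac15$ for $1\le|t|\le2$.

Let $g\ge0$ be the Green function of the complement of $[-A,B]$ with pole at infinity:
$$g(t)=\int\log|t-x|\,d\mu_{[-A,B]}(x)+\log\frac4{A+B}.$$
The maximum principle gives $U\le g$. It follows that $UR\le g/5$ on $[-2,2]$. Indeed, $UR\le0$ on $[-A,B]$, and $0\le R\le\frac15$ elsewhere.

By (3),
$$\int U\,d\lambda=0,\qquad\int Uq\,d\lambda=\frac{X-2}8,\qquad\int g\,d\lambda=\log\frac4{A+B}.$$
Lemma 4 gives
$$\int\log(2+|x|)\,d\nu=\log M+\frac2\pi\int U\cdot\Big(\frac45+\frac78q+R\Big)\,d\lambda,$$
and the result follows. ∎

## 3. Proof of Theorem 1

Let $E$ be normalized, so that $\operatorname{cap}E=1$. Write $\mu=\mu_E$, $\varepsilon=1-a$, $z=x+iy$, and
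$$X=\int x^2d\mu,\qquad Y=\int y^2d\mu.$$
The measure $\mu$ is the distribution of the boundary values $\Psi(e^{i\theta})$. Hence $\int z\,d\mu=0$ and $X-Y=\operatorname{Re}\int z^2d\mu=2a$. By Parseval's identity and the area theorem,
$$X+Y=1+a^2+\sum_{j\ge2}|a_j|^2\le\frac{3+a^2}2 .$$
Therefore
$$2-X\ge\frac{\varepsilon(6-\varepsilon)}4,\qquad Y\le\frac{\varepsilon(2+\varepsilon)}4. \tag{4}$$

Since $\log(M/3.206)>0.001$, the theorem holds if $M_E\le3.206$. So assume $M_E>3.206$.

**Step 1: $\varepsilon\le3/8$.** For $w\in E$, the function
$$\frac1{\Psi(1/z)-w}=z+wz^2+(w^2-a)z^3+\cdots$$
is univalent in the unit disk. Löwner's theorem gives $|w|^2\le3+a$. By (1) and Jensen's inequality,
$$M_E\le\int d_E\,d\mu\le\sqrt{3+a}+\sqrt{(3+a^2)/2}.$$
For $a\le5/8$ the right side is at most $\sqrt{29/8}+\sqrt{217/128}=3.20598\ldots$, contrary to our assumption.

**Step 2: an ellipse containing $E$.** Let $w=u+iv\in E$. The square-root transform
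$$\sqrt{\Psi(\zeta^2)-w}=\zeta-\frac w2\,\zeta^{-1}+\frac{4a-w^2}8\,\zeta^{-3}+\cdots$$
is univalent in $|\zeta|>1$. Since $|w^2-4a|^2=(|w|^2-4a)^2+16av^2$, the area theorem gives
$$|w|^2+3av^2+\tfrac3{16}(|w|^2-4a)^2\le4 .$$
Applying $\frac3{16}T^2\ge\varepsilon T-\frac43\varepsilon^2$ with $T=|w|^2-4a$, we obtain
$$|w|^2+\sigma v^2\le4-\tau,\qquad\sigma=\frac{3(1-\varepsilon)}{1+\varepsilon},\quad\tau=\frac{8\varepsilon^2}{3(1+\varepsilon)}. \tag{5}$$

Let $[-A,B]$ be the projection of $E$ to the real axis, so $0<A,B\le2$. Put
$$H(x)=\max(Ax,-Bx),\qquad \ell=\frac{A+B}2,\qquad m=\int|x|\,d\mu .$$
Then $H(x)\le2|x|$. Since $\int x\,d\mu=0$, we also have $\int H\,d\mu=\ell m$.

Expand $|w-z|^2$ and use (5), together with $-ux\le H(x)$ and $-2vy\le\sigma v^2+y^2/\sigma$. This gives
$$d_E(z)^2\le4-\tau+x^2+2H(x)+\gamma y^2,\qquad\gamma=1+\frac1\sigma=\frac{4-2\varepsilon}{3(1-\varepsilon)}. \tag{6}$$
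By (4) and Step 1,
$$\gamma Y\le\frac{\varepsilon(4-\varepsilon^2)}{6(1-\varepsilon)}\le\frac{16}{15}\,\varepsilon\le2-X. \tag{7}$$

**Step 3: Lemma 5 applies.** By Jensen's inequality, (6) and (7),
$$3.2^2<M_E^2\le\int d_E^2\,d\mu\le6+2\ell m .$$
Thus $\ell m>2.12$. On $[-A,B]$ we have $(A+B)|x|\le2AB+(B-A)x$, and integration gives $\ell m\le AB$. Hence $AB>2$, so $A,B\ge1$.

A continuum is regular for the Dirichlet problem, so $\int\log|w-z|\,d\mu(z)=0$ for every $w\in E$. Each $t\in[-A,B]$ is the real part of some $w\in E$, and $|t-x|\le|w-z|$. So the distribution of $x$ under $\mu$ satisfies the hypothesis of Lemma 5. Together with (4), this yields
$$\int\log(2+|x|)\,d\mu\le\log M-\frac{7\varepsilon(6-\varepsilon)}{128\pi}+\frac2{5\pi}\log\frac2\ell. \tag{8}$$

**Step 4: conclusion.** By (6) and the inequality $\log s\le s-1$, for $z\in E$ we have
$$\log\frac{d_E(z)}{2+|x|}\le\frac{\gamma y^2-2(2|x|-H(x))-\tau}{2(2+|x|)^2}\le\frac{\gamma y^2}8-\frac{2|x|-H(x)}{16}-\frac{\tau}{2(2+|x|)^2}.$$
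Integrate against $\mu$. The first term on the right is controlled by (7). For the second,
$$\int\frac{2|x|-H}{16}\,d\mu=\frac{\ell m}{16}\Big(\frac2\ell-1\Big)\ge\frac{2.12}{16}\log\frac2\ell\ge\frac2{5\pi}\log\frac2\ell ,$$
which cancels the last term of (8). For the third, Jensen's inequality and $m\le\sqrt X\le\sqrt2$ give $\int(2+|x|)^{-2}d\mu\ge(2+\sqrt2)^{-2}$.

Since $7/(128\pi)>0.0174$ and $\frac43(2+\sqrt2)^{-2}>0.114$, we arrive at
$$\log M_E\le\log M-\varepsilon\,\Phi(\varepsilon),\qquad \Phi(\varepsilon)=0.0174\,(6-\varepsilon)+0.114\,\frac{\varepsilon}{1+\varepsilon}-\frac{4-\varepsilon^2}{48(1-\varepsilon)} .$$
The function $\Phi$ is concave on $[0,3/8]$, because $\frac{4-\varepsilon^2}{1-\varepsilon}=1+\varepsilon+\frac3{1-\varepsilon}$. At the endpoints,
$$\Phi(0)>0.02,\qquad \Phi(\tfrac38)=0.097875+\frac{0.342}{11}-\frac{247}{1920}>0.0003 .$$
Hence $\Phi>1/4000$ on $[0,3/8]$. ∎

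## 4. A stable two-point inequality

In this section and the next, $\|\cdot\|$ without a subscript is the norm on $[-1,1]$. For a real polynomial $Q(t)=c\prod(t-x_j)$ with all zeros in $[-1,1]$, put
$$\mathcal N(Q)=|c|\prod(1+|x_j|).$$
The case $\beta=0$ of the next lemma is the Kneser–Borwein inequality. The proof is an equioscillation argument in the spirit of [B].

**Lemma 6.** *Let $Q$ be as above, of degree $n\ge2$. Let $0\le\beta<1$ and $W(t)=(1-\beta(1-t^2))^{-n/2}$. Then*
$$\mathcal N(Q)\le K_ne^{-n\beta/4}\|QW\|.$$
*For $\beta=0$, equality holds only for multiples of $T_n$.*

*Proof.* The map $s(t)=t(1-\beta+\beta t^2)^{-1/2}$ is an increasing bijection of $[-1,1]$. By parity, $P(t)=T_n(s(t))/W(t)$ is a polynomial of degree $n$. The function $PW$ equioscillates between $\pm1$ at $n+1$ points.

The zeros $t_j$ of $P$ satisfy $t_j^2/(1-t_j^2)=(1-\beta)\cot^2\theta_j$. Since $|P(1)P(-1)|=1$,
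$$\log\mathcal N(P)=\sum_j\operatorname{artanh}|t_j|=\sum_j\operatorname{arsinh}\big(\sqrt{1-\beta}\,|\cot\theta_j|\big).$$
This is a positive concave function of $\beta$. At $\beta=0$ its value is $\log K_n$ and its derivative is
$$-\tfrac12\sum|\cos\theta_j|\le-\tfrac12\sum\cos^2\theta_j=-n/4 .$$
So it suffices to show that every maximizer of $\mathcal N(Q)/\|QW\|$ is a multiple of $P$. Maximizers exist by compactness.

Let $Q$ be a maximizer with $\|QW\|=1$ and zeros $x_1\le\dots\le x_n$. Let $S=\{t\in[-1,1]:|Q|W=1\}$. We have $x_1<0<x_n$, since otherwise $\mathcal N(Q)=\max|Q(\pm1)|\le1<\mathcal N(P)$.

To *spread* two zeros $x\le x'$ means to replace the factor $\varphi=(t-x)(t-x')$ by $\varphi-\eta(1-t^2)$, with $\eta>0$ small. This preserves $\varphi(\pm1)$, increases the leading coefficient $c_\varphi$, and moves the two zeros weakly outward within $[-1,1]$. We have
$$\mathcal N(\varphi)=\max\{\varphi(1),\ \varphi(-1),\ c_\varphi(1-x)(1+x')\}.$$
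So spreading never decreases $\mathcal N$, and it strictly increases $\mathcal N$ if $x<0<x'$.

If $S$ misses $[x,x']$, then $\varphi>0$ near $S$. In that case, for small $\eta$, the new polynomial $\tilde Q$ satisfies
$$|\tilde Q|W<1\quad\text{on }(-1,1). \tag{9}$$
In particular, no maximizer has $S\subset\{-1,1\}$, for spreading $x_1$ and $x_n$ would then increase the ratio. Consequently no admissible $\tilde Q$ satisfies both (9) and $\mathcal N(\tilde Q)\ge\mathcal N(Q)$.

It follows that $S$ meets every interval $[x_j,x_{j+1}]$. It also meets $[x_n,1]$, since otherwise replacing $t-x_n$ by $t-x_n+\eta(1+t)$ would preserve $\mathcal N$ and give (9). By symmetry, $S$ meets $[-1,x_1]$. So $QW$ equioscillates at $n+1$ points, and Chebyshev's alternation theorem gives $Q=\pm P$. ∎

For $b\ne b'$ put
$$\kappa_{b,b'}(z)=1-\frac{|b-b'|^2}{(|z-b|+|z-b'|)^2}.$$
This function is nonnegative and vanishes exactly on the segment $[b,b']$.

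**Proposition 7.** *Let $b\ne b'$ be points of a continuum $E$, and let $p(z)=\prod_{j=1}^n(z-z_j)$ with $n\ge2$. Then*
$$\prod_j\max(|z_j-b|,|z_j-b'|)\le K_n\|p\|_E\,\exp\Big(-\frac1{25}\sum_j\kappa_{b,b'}(z_j)\Big).$$

Without the exponential factor, this follows from Kneser's inequality by the classical device of circular projection. The exponential gain is what we need.

*Proof.* We may take $b=-1$ and $b'=1$. Write $\kappa=\kappa_{-1,1}$. Define $c(z)\ge1$, $\xi(z)\in[-1,1]$ and $\alpha_z$ by
$$|1\pm z|=c(z)(1\pm\xi(z)),\qquad2\alpha_z=\arg(1+z)-\arg(1-z),$$
with $\alpha_{\pm1}$ arbitrary. Let $t=\xi(w)$ and $x=\xi(z)$. Take moduli in the identities
$$2=(1+z)+(1-z),\qquad 2(w-z)=(1+w)(1-z)-(1-w)(1+z).$$
This gives
$$\kappa(z)=1-c(z)^{-2}=(1-x^2)\sin^2\alpha_z,\qquad |w-z|^2=c(w)^2c(z)^2\big((t-x)^2+4V\big),$$
where $V=\frac14(1-t^2)(1-x^2)\sin^2(\alpha_w-\alpha_z)\le\frac14$.

By the Cauchy–Schwarz inequality,
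$$\sin^2\alpha_z\le\big(|\sin\alpha_w|+|\sin(\alpha_w-\alpha_z)|\big)^2\le5\big(\sin^2\alpha_w+\tfrac14\sin^2(\alpha_w-\alpha_z)\big).$$
Hence $\kappa(w)+V\ge\frac15(1-t^2)\kappa(z)$. Using $(t-x)^2\le4$ and $V\le\frac14$, we get
$$c(z)^2(t-x)^2\le|w-z|^2\,\frac{1-\kappa(w)}{1+V}\le|w-z|^2\Big(1-\frac4{25}\kappa(z)(1-t^2)\Big).$$

Put $Q(t)=\prod(t-\xi(z_j))$ and $\beta=\frac4{25n}\sum\kappa(z_j)$. Since $E$ is connected and contains $\pm1$, we have $\xi(E)=[-1,1]$. Multiply the last inequality over $z=z_j$ and use the arithmetic–geometric mean inequality. This gives the first relation below, and the second holds by definition:
$$\|QW\|\prod_jc(z_j)\le\|p\|_E,\qquad \prod_j\max|z_j\pm1|=\mathcal N(Q)\prod_jc(z_j). \tag{10}$$
Now apply Lemma 6. ∎

## 5. Proof of Theorem 2

We may assume that $\operatorname{diam}E=2$, that $\pm1\in E$, and that $p=\prod(z-z_j)$ is monic. Then $\prod\|p_i\|_E\le\prod d_E(z_j)$.

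Consider any sequence of such pairs $(E,p)$ with $n\to\infty$ and
$$\prod_jd_E(z_j)\ge K_n\|p\|_E. \tag{11}$$
It suffices to show that, for all large $n$ in the sequence, (11) is an equality and $p=2^{1-n}T_n$.

Keep the notation $\kappa,c,\xi,Q$ of the preceding proof. Write $\langle f\rangle=\frac1n\sum f(z_j)$ and
$$d_0(z)=\max|z\pm1|,\qquad G=\log\frac{d_E}{d_0},\qquad D=\frac1n\log\frac{K_n\|p\|_E}{\prod d_0(z_j)} .$$
Proposition 7 and (11) say, respectively, that
$$\tfrac1{25}\langle\kappa\rangle\le D\quad\text{and}\quad D\le\langle G\rangle. \tag{12}$$
We shall prove that $\langle G\rangle\le D/2$. For $z=x+iy$ and $w=u+iv$ we use
$$|y|\le\sqrt{c(z)^2-1}=c(z)\sqrt{\kappa(z)},\qquad 1\le c(z)\le d_0(z), \tag{13}$$
$$|z-1|^2-|z-w|^2=(1-u)(1+u-2x)+2vy-v^2. \tag{14}$$

**Step 1: $E$ is thin.** By (11), $M_E\ge K_n^{1/n}\to M$. So Theorem 1 gives $\varepsilon(E)\to0$. By the area theorem, the maps (2) of the normalized copies of $E$ converge to $\zeta+1/\zeta$, uniformly on each circle of radius greater than 1. Hence these copies lie in strips of width $o(1)$. They have capacity 1, so their diameters are bounded below, and $E$ itself lies in a strip of width $o(1)$.

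Since $\pm1\in E$ and $\operatorname{diam}E=2$, it follows that
$$E\subset[-1,1]\times[-\delta,\delta],\qquad\delta\to0 .$$
Thus $0\le G\le\delta$ everywhere. By (12), $D\to0$ and $\langle\kappa\rangle\to0$.

**Step 2: the zeros have the arcsine distribution.** By (10) and $W\ge1$,
$$\mathcal N(Q)\ge K_ne^{-nD}\|Q\|. \tag{15}$$
On $[-2,2]$ let $f(t)=\frac1n\log(\|Q\|/|Q(t/2)|)\ge0$. Lemma 4 and (15) give
$$\int fh\,d\lambda=\log M-\frac1n\log\frac{\mathcal N(Q)}{\|Q\|}\le o(1).$$
Since $h\ge2/\pi$, we get $\int f\,d\lambda\to0$. By (3), for each fixed $j\ge1$,
$$\langle T_j\circ\xi\rangle=j\int f\cos j\theta\,d\lambda\to0 .$$
So the normalized zero counting measures of $Q$ converge weakly to $\mu_{[-1,1]}$. The same holds for $p$, because $\langle\kappa\rangle\to0$ and $|\xi(z)-z|\to0$ uniformly as $\kappa(z)\to0$.

**Step 3: the ends of $E$.** We claim that there is $\rho\in(0,\frac12]$ such that, for all large $n$,
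$$202\,v^2\le D+1-|u|\quad\text{whenever } w=u+iv\in E\text{ is within $\rho$ of $1$ or $-1$.} \tag{16}$$
By symmetry, let $|w-1|\le\rho$. Put $\kappa'=\kappa_{-1,w}$ and $d_1(z)=\max(|z+1|,|z-w|)$. Note that $d_1\ge d_0/2$. We bound $\langle\kappa+\kappa'\rangle$ from above and below.

If $d_0(z)>d_1(z)$, then $d_0(z)=|z-1|$. In that case (13) and (14) give $d_0^2-d_1^2\le2d_0(1-u+|v|\sqrt\kappa)$. Hence, for all $z$,
$$\log(d_0/d_1)\le4(1-u+|v|\sqrt\kappa)\le4(1-u)+2v^2+2\kappa .$$
Proposition 7 for the pair $-1,w$ gives $\frac1{25}\langle\kappa'\rangle\le D+\langle\log(d_0/d_1)\rangle$. With (12), we obtain
$$\langle\kappa+\kappa'\rangle\le1300\,(D+1-u+v^2). \tag{17}$$

For the lower bound, let $|z-1|<\frac12$ and $b\in\{1,w\}$. Let $H_b$ be the distance from $z$ to the line through $-1$ and $b$. Projecting $z$ onto this line shows that
$$|z+1|+|z-b|-|b+1|\ge\frac{H_b^2}{2(|z-1|+\rho)} .$$
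Since $|z+1|+|z-b|\le4$, it follows that $\kappa_{-1,b}(z)\ge H_b^2/(8(|z-1|+\rho))$. Moreover,
$$H_1=|y|,\qquad H_w=\frac{|v(1+x)-(1+u)y|}{|1+w|}\ge\frac35|v|-|y| .$$
So $H_1^2+H_w^2\ge\frac9{50}v^2$, and
$$\langle\kappa+\kappa'\rangle\ge\frac{v^2}{50}\Big\langle\frac{\mathbf 1_{\{|z-1|<1/2\}}}{|z-1|+\rho}\Big\rangle .$$
The average on the right does not depend on $w$. By Step 2, its lower limit is at least
$$\int_{1/2}^1\frac{dx}{\pi(1-x+\rho)\sqrt{1-x^2}},$$
which tends to infinity as $\rho\to0$. Fix $\rho$ so small that $\langle\kappa+\kappa'\rangle\ge1300\cdot203\,v^2$ for all large $n$. Then (17) gives (16).

**Step 4: conclusion.** There is $\kappa_0\in(0,\frac12)$ with the following property for all large $n$. If $\kappa(z)\le\kappa_0$ and $w\in E$ is farthest from $z$, then
$$|w-1|\le\rho\ \text{ and }\ x\le\tfrac14,\qquad\text{or}\qquad |w+1|\le\rho\ \text{ and }\ x\ge-\tfrac14 .$$
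Indeed, by Step 1, any limit of such pairs as $\kappa(z)\to0$ and $n\to\infty$ has $z,w\in[-1,1]$ and $|z-w|\ge1+|z|$. This forces $w=1$ and $z\le0$, or $w=-1$ and $z\ge0$.

Let $\kappa(z)\le\kappa_0$, and by symmetry take the first alternative. Then $1+u-2x\ge1$, and $y^2\le2\kappa(z)$ by (13). Using $d_E\ge d_0\ge1$, then (14), then (16), we get
$$2G(z)\le|z-w|^2-|z-1|^2\le-(1-u)+101v^2+\frac{y^2}{100}\le\frac D2+\frac{\kappa(z)}{50}.$$
If instead $\kappa(z)>\kappa_0$, then $G(z)\le\delta\le\kappa(z)/100$ for large $n$.

So $G\le D/4+\kappa/100$ everywhere, and (12) yields $0\le D\le\langle G\rangle\le D/2$. Hence $D=\langle G\rangle=\langle\kappa\rangle=0$. This means that (11) is an equality and that all zeros lie in $[-1,1]$, so $p=Q$. By (15) and Lemma 6, $p=2^{1-n}T_n$. ∎

## 6. Proof of Theorem 3

The example is a nearly straight circular arc with a short radial spike that passes through the centroid.

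Let $s>0$ be small. Define $\omega=\omega(\zeta)$, with $|\omega|>1$, by
$$\omega+\omega^{-1}-2=(1+s^2)(\zeta+\zeta^{-1}-2).$$
This maps $\{|\zeta|>1\}$ conformally onto $\{|\omega|>1\}\setminus[-L,-1)$, where $L>1$ and $L-L^{-1}=4s\sqrt{1+s^2}$. At infinity, $\omega=(1+s^2)\zeta-2s^2+O(1/\zeta)$. Put
$$F(\omega)=\omega-\frac{1-16s^2}{\omega+4s}+2s^2=\frac{\omega(\omega-\omega^{-1}+4s)+16s^2}{\omega+4s}+2s^2 .$$
The function $F$ is univalent in $|\omega|>1$. Indeed, if $F(\omega)=F(\omega')$ with $\omega'\neq\omega$ and $|\omega|>1$, then $\omega'=-(1+4s\omega)/(\omega+4s)$, which lies in the unit disk. Hence
$$\Psi(\zeta)=\frac{F(\omega(\zeta))}{1+s^2}=\zeta+O(1/\zeta)$$
is univalent in $|\zeta|>1$. Its omitted set $E$ is a continuum, normalized up to a rotation.

We have $F(-1)=4s+2s^2>0$ and $F(-L)=-14s^2+O(s^3)<0$. So $F$ vanishes at a point of the slit $(-L,-1)$. By univalence, $\Psi$ omits $0$. Thus $0\in E$.

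It remains to estimate $\int|z|\,d\mu_E=\frac1\pi\int_0^\pi|\Psi(e^{i\theta})|\,d\theta$ from below. Discard the arc that corresponds to the slit. On the remaining arc, $\omega=e^{i\phi}$ with $0\le\phi\le\pi$. Writing $S=\sin(\phi/2)$ and $C=\cos(\phi/2)$, we have
$$S=\sqrt{1+s^2}\,\sin\frac\theta2,\qquad d\theta=\frac{C\,d\phi}{\sqrt{C^2+s^2}}=\frac{2\,dS}{\sqrt{C^2+s^2}} .$$
Since $S^2C^2+s^2=(S^2+s^2)(C^2+s^2)-s^4$, we have, uniformly in $\phi$,
$$|F(e^{i\phi})|=\frac{|2i\sin\phi+4s|}{|e^{i\phi}+4s|}+O(s^2)=4\sqrt{(S^2+s^2)(C^2+s^2)}\,(1-4s\cos\phi)+O(s^2).$$
Therefore
$$\int|z|\,d\mu_E\ge\frac8\pi\int_0^1\sqrt{S^2+s^2}\,\big(1-4s(1-2S^2)\big)\,dS-O(s^2).$$
The term containing $4s$ contributes $O(s^2)$, because $\sqrt{S^2+s^2}=S+O(s)$ and $\int_0^1S(1-2S^2)\,dS=0$. Also
$$\int_0^1\sqrt{S^2+s^2}\,dS=\tfrac12\sqrt{1+s^2}+\tfrac12s^2\operatorname{arsinh}(1/s).$$
Hence
$$\int|z|\,d\mu_E\ge\frac4\pi\Big(1+s^2\log\frac1s\Big)-O(s^2),$$
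which exceeds $4/\pi$ for all sufficiently small $s$. ∎

## References

[B] P. B. Borwein, *Exact inequalities for the norms of factors of polynomials*, Canad. J. Math. 46 (1994), 687–698.

[BLP] A. Baernstein II, R. S. Laugesen and I. E. Pritsker, *Moment inequalities for equilibrium measures in the plane*, Pure Appl. Math. Q. 7 (2011); arXiv:math/0702456.

[CL] C. Clark and R. S. Laugesen, *Balls minimize moments of logarithmic and Newtonian equilibrium measures*, arXiv:2403.12867.

[D] P. L. Duren, *Univalent Functions*, Springer, New York, 1983.

[K] H. Kneser, *Das Maximum des Produkts zweier Polynome*, Sitzungsber. Preuss. Akad. Wiss. Phys.-Math. Kl. (1934).

[Po] Ch. Pommerenke, *Über einige Klassen meromorpher schlichter Funktionen*, Math. Z. 78 (1962), 263–284.

[Pr] I. E. Pritsker, *Products of polynomials in uniform norms*, Trans. Amer. Math. Soc. 353 (2001), 3971–3993.

[PR] I. E. Pritsker and S. Ruscheweyh, *Inequalities for products of polynomials I*, Math. Scand. 104 (2009), 147–160; arXiv:1307.5455.
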